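\documentclass[a4paper,11pt]{article}
\usepackage{a4wide, amsmath, amssymb, amsthm, hyperref}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Norm}{\mathrm{N}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ve}{\varepsilon}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}

\title{On the equation $x^2-2py^2=2$ and the $32$-rank of class groups}
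\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the primes $p$ for which $x^2-2py^2=2$ is solvable in integers have upper density at most $\frac{43}{128}$. The best previous bound was $\frac{11}{32}$, and the conjectured density is $\frac13$. We also prove that the primes $p\equiv 3\bmod 4$ for which the class group of $\QQ(\sqrt{-2p})$ has an element of order $16\cdot 2=32$ have natural density $\frac1{32}$. Both results are unconditional. They follow from a formula for a fourth Artin pairing in terms of an octic spin symbol on $\QQ(\sqrt{1+\sqrt2})$, and from a power-saving estimate for this symbol over primes.
\end{abstract}

\section{Introduction}
Throughout, $p$ is an odd prime, and densities are taken relative to the set of all primes. By genus theory, the equation
$$
x^2-2py^2=E
$$
has an integral solution for exactly one $E\in\{-1,2,-2\}$. Call this value $E_p$. Thus $E_p=2$ precisely when the prime of $\QQ(\sqrt{2p})$ above $2$ is trivial in the narrow class group. For $X\geq3$, put
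$$
\delta(X;E)=\frac{|\{p\leq X: E_p=E\}|}{|\{p\leq X\}|}.
$$
A conjecture of Stevenhagen \cite[p.~127]{SteConj} predicts that $\delta(X;E)\to\frac13$ for each $E$. The work of R\'edei \cite{Redei} and Scholz \cite{Scholz} confines the limit points of $\delta(X;E)$ to $[\frac5{16},\frac38]$. Koymans and Milovic \cite{KM2} lowered the upper bound to $\frac{11}{32}$ for $E=-1$, assuming a conjecture on short character sums. Building on \cite{Koymans, KM1, Mil16}, Milovic \cite{Mil} then proved unconditionally that
\begin{equation}\label{old}
\frac{21}{64}\leq\liminf_{X\to\infty}\delta(X;E)\leq\limsup_{X\to\infty}\delta(X;E)\leq\frac{11}{32}
\end{equation}
for all three values of $E$. Since then, Koymans and Pagano \cite{KP} have used the method of Smith \cite{Smith} to settle Stevenhagen's conjecture on $x^2-dy^2=-1$ for general squarefree $d$. That method needs $d$ to have many prime factors, and as far as we know none of the bounds in \eqref{old} has been improved. We improve the upper bound for $E=2$.

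\begin{theorem}\label{THM1}
We have
$$
\limsup_{X\to\infty}\delta(X;2)\leq\frac{43}{128}.
$$
Equivalently, $\liminf_{X\to\infty}\bigl(\delta(X;-1)+\delta(X;-2)\bigr)\geq\frac{85}{128}$.
\end{theorem}

This reduces the excess over $\frac13$ from $\frac1{96}$ to $\frac1{384}$. Let $h^+(2p)$ be the narrow class number of $\QQ(\sqrt{2p})$. The bounds \eqref{old} account for every prime with $16\nmid h^+(2p)$, so any improvement must come from the primes with $16\mid h^+(2p)$. These have density $\frac1{64}$, and we divide them into two halves.

\begin{theorem}\label{THM2}
We have
$$
\lim_{X\to\infty}\frac{|\{p\leq X: h^+(2p)\equiv16\bmod32,\ E_p\neq2\}|}{|\{p\leq X\}|}=\frac1{128}.
$$
In particular, the primes with $32\mid h^+(2p)$ have upper density at most $\frac1{128}$.
\end{theorem}

The same proof applies to a family of imaginary quadratic fields, where it determines the distribution of the $32$-rank. Let $h(-2p)$ be the class number of $\QQ(\sqrt{-2p})$. The $2$-part of the class group of this field is cyclic.

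\begin{theorem}\label{THM3}
We have
$$
\lim_{X\to\infty}\frac{|\{p\leq X: p\equiv3\bmod4,\ h(-2p)\equiv0\bmod32\}|}{|\{p\leq X\}|}=\frac1{32}.
$$
\end{theorem}

This is the case $k=5$ of \cite[Conjecture 1]{Mil16}; the case $k=4$ is the main theorem of that paper. To our knowledge, it is the first density theorem for the $32$-rank in a family $\QQ(\sqrt{dp})$ with $d$ fixed.

We do not prove Stevenhagen's conjecture, and we do not improve the other five bounds in \eqref{old} individually. Section~\ref{comment} says what is missing.

\section{Main strategy}
We treat the real and imaginary families together. Let $p^*=(-1)^{(p-1)/2}p$ and $K=\QQ(\sqrt{2p^*})$. Let $C=C_p$ be the narrow class group of $K$, let $h_p=|C|$, and let $\ft$ be the prime of $K$ above $2$. The discriminant of $K$ is $8p^*$, so the $2$-part of $C$ is cyclic and non-trivial. We write $\cl(\fa)$ for the class of an ideal $\fa$ and $C^n$ for the subgroup of $n$th powers. If $p\equiv3\bmod4$, then $\cl(\ft)$ has order $2$.

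We use two classical criteria, recalled in \cite[Section 2]{Mil} and \cite[Section 1]{Mil16}:
\begin{align}
8\mid h^+(2p)&\iff p\text{ splits completely in }\QQ(\zeta_{16},\sqrt[4]2),\label{8real}\\
8\mid h(-2p)&\iff p\equiv-1\bmod16\qquad(\text{for }p\equiv3\bmod4).\label{8imag}
\end{align}
Here $\zeta_n$ is a primitive $n$th root of unity. We also use two density theorems of Milovic.
\begin{enumerate}
\item[(M1)] The primes with $16\mid h^+(2p)$ have density $\frac1{64}$. For each $E$, the primes with $16\nmid h^+(2p)$ and $E_p=E$ have density $\frac{21}{64}$ \cite[Theorem 2 and Section 2]{Mil}.
\item[(M2)] The primes $p\equiv3\bmod4$ with $16\mid h(-2p)$ have density $\frac1{16}$ \cite[Theorem 1]{Mil16}.
\end{enumerate}
Define
$$
e_p=\begin{cases}
1&\text{if }16\mid h_p\text{ and }\cl(\ft)\in C^{16},\\
-1&\text{if }16\mid h_p\text{ and }\cl(\ft)\notin C^{16},\\
0&\text{if }16\nmid h_p.
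\end{cases}
$$
When $16\mid h_p$, this is the value at $\ft$ of any character of $C$ of order $16$. Our main estimate is the following.

\begin{prop}\label{PropMain}
For $\sigma\in\{\pm1\}$, we have
$$
\sum_{\substack{p\leq X\\ p\equiv\sigma\bmod4}}e_p\ll X^{1-\frac1{2000000}}.
$$
\end{prop}

\begin{proof}[Proof of Theorems \ref{THM1}, \ref{THM2} and \ref{THM3}]
By \eqref{8real}, every prime with $16\mid h^+(2p)$ is $1$ modulo $4$. So (M1) and Proposition~\ref{PropMain} show that the primes $p\equiv1\bmod4$ with $e_p=1$, and those with $e_p=-1$, each have density $\frac1{128}$. For $p\equiv 1\bmod 4$ we have $e_p=-1$ if and only if $h^+(2p)\equiv16\bmod32$ and $\cl(\ft)\neq1$. This gives Theorem~\ref{THM2}. If $16\mid h^+(2p)$ and $E_p=2$, then $e_p=1$. Hence the primes with $E_p=2$ have upper density at most $\frac{21}{64}+\frac1{128}=\frac{43}{128}$. Finally, for $p\equiv3\bmod4$ we have $e_p=1$ if and only if $32\mid h(-2p)$, so Theorem~\ref{THM3} follows from (M2) and Proposition~\ref{PropMain}.
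\end{proof}

Here is the idea behind Proposition~\ref{PropMain}. If $p^*=2v^2-u^2$, then the form $f=ux^2+4vxy+2uy^2$ is a square root of $\cl(\ft)$. Evaluating a quartic character of $C$ at $f$ gives a Jacobi symbol. This is how Milovic \cite{Mil16} interprets the $16$-rank criterion of Leonard and Williams \cite{LW82}. To compute $e_p$ one has to evaluate the character at a square root of $f$. This calls for a solution of $f(x,y)=m^2$, and we have no formula for such a solution.

We therefore write $u+v\sqrt2$ as the norm of an element $\eta$ of $\QQ(\sqrt{1+\sqrt2})$, and attach to $\eta$ an octic spin symbol $[\eta]$. The symbol computes the required character value when $u$ is a perfect square. It is also unchanged when $\eta$ is multiplied by $x+y\sqrt2$, and this operation replaces $u$ by $f(x,y)$. Thus we only need to know that a suitable solution exists.

We prove that $[\eta]$ oscillates over primes by Vinogradov's method, in the form given by Friedlander, Iwaniec, Mazur and Rubin \cite{FIMR}. Their treatment of the sums of type I would lead to character sums of modulus $q$ and length $q^{1/4}$, where Burgess's bound just fails. The same obstacle is discussed in \cite[Section 3]{Mil}. We avoid it by covering the range of summation with suitable planes. On each plane we meet many short sums of the \emph{same} character, and we can apply the mean value form of Burgess's bound due to Heath-Brown \cite{HB} and Shao \cite{Shao}.

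\section{Algebraic criteria}
\subsection{Preliminaries}
Put $\ve=1+\sqrt2$, $\theta=\sqrt\ve\in\RR$ and $\theta'=i/\theta$. The conjugates of $\theta$ are $\pm\theta$ and $\pm\theta'$. Let
$$
F=\QQ(\theta),\qquad M=F(i).
$$
The minimal polynomial $x^4+4x^3+4x^2-2$ of $\theta-1$ is Eisenstein and has discriminant $-2^{10}$. So $\OO_F=\ZZ[\theta]$, and $\theta-1$ generates the only prime above $2$. The Minkowski bound of $F$ is $12/\pi<4$, and there is no ideal of norm $3$. Hence $\OO_F$ is a principal ideal domain.

The extension $M/\QQ$ is dihedral of degree $8$ and unramified at odd primes, and $\zeta_8\in M$. Let $\tau$ be the automorphism of $M$ that fixes $i$ and exchanges $\theta$ and $\theta'$. Then $\tau\sqrt2=-\sqrt2$ and $\tau\zeta_8=\zeta_8^5$. The fixed field of $\tau$ is $L=\QQ(\varrho)$, where
\begin{equation}\label{rho}
\varrho=\frac{\theta-\theta'}{\sqrt2},\qquad\varrho^2=1-i,\qquad\varrho(\theta+\theta')=2.
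\end{equation}
We have $F\cap L=\QQ$.

An element or ideal is \emph{odd} if it is coprime to $2$. We write $(\cdot/\cdot)_8$ for the octic residue symbol of $M$, $(\cdot/\cdot)_4$ for the quartic residue symbol of $\QQ(i)$, and $(\cdot/\cdot)$ for the Jacobi symbol. All three vanish when their arguments are not coprime. The symbol $\Norm$ without a subscript denotes the norm to $\QQ$ from the field under discussion.

\begin{lemma}\label{recip}
Let $(\OO,n)$ be $(\OO_M,8)$ or $(\ZZ[i],4)$. Let $\alpha,\beta\in\OO$ with $\alpha\neq0$ and $\beta$ odd, and let $\fa$ be the odd part of the ideal $\alpha\OO$. Then
$$
\leg\alpha\beta_n=\mu(\alpha,\beta)\leg\beta\fa_n,
$$
where $\mu(\alpha,\beta)$ is a root of unity that depends only on $\alpha$ and on $\beta\bmod32$. If $\alpha$ is odd, it depends only on $\alpha$ and $\beta$ modulo $32$.
\end{lemma}
\begin{proof}
By the product formula \cite[Chapter VI, Section 8]{Neu}, this holds with $\mu(\alpha,\beta)$ a product of Hilbert symbols at the primes above $2$. In a finite extension of $\QQ_2$, every integer congruent to $1$ modulo $32$ is an eighth power.
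\end{proof}

The next lemma is an octic version of the field lowering in \cite[Section 3.2]{KM1}.

\begin{lemma}\label{lower}
\begin{enumerate}
\item[(a)] If $\alpha,\beta\in\OO_F$ are coprime and $\beta$ is odd, then $(\alpha/\beta)_8=1$.
\item[(b)] If $\alpha\in\ZZ[i]$ and $\fb$ is an odd ideal of $\OO_L$, then $(\alpha/\fb\OO_M)_8=(\alpha/\Norm_{L/\QQ(i)}\fb)_4^3$.
\item[(c)] If $\alpha\in\ZZ[i]$ and $n\in\ZZ$ is odd, then $(\alpha/n)_4^2=(\alpha\bar\alpha/|n|)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $\fp\mid\beta$ be a prime of $F$, of norm $Q$. If $\fp$ splits in $M$, the symbols at the two primes above it are complex conjugate, so their product is $1$. If $\fp$ is inert, then $Q\equiv3\bmod4$, and in fact $Q\equiv7\bmod8$ because $\sqrt2\in F$. Then $Q-1$ divides $(Q^2-1)/8$, so the symbol is again $1$.

(b) Let $\fp\nmid\alpha$ be an odd prime of $L$, of norm $Q$. Its quartic symbol at $\alpha$ is $\iota=(\alpha/\Norm_{L/\QQ(i)}\fp)_4$. If $\fp$ splits in $M$, the two octic symbols are $\zeta$ and $\tau\zeta=\zeta^5$ with $\zeta^2=\iota$, and their product is $\iota^3$. If $\fp$ is inert in $M=L(\zeta_8)$, then $Q\equiv5\bmod8$, and the octic symbol is $\iota^{(Q+1)/2}=\iota^3$.

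(c) We may take $n$ prime. If $n$ splits in $\ZZ[i]$, apply complex conjugation to one of the two quadratic symbols. If $n$ is inert, use $\alpha^{n+1}\equiv\alpha\bar\alpha\bmod n$.
\end{proof}

\subsection{The spin symbol}
For $\alpha,\beta,\eta\in\OO_F$ with $\beta$ and $\eta$ odd, define
$$
[\eta]=\leg{\tau\eta}{\eta}_8,\qquad\langle\alpha,\beta\rangle=\leg{\tau\alpha}{\beta}_8^6.
$$
We set $[\eta]=0$ if $\eta$ is not odd.

\begin{lemma}\label{spin}
Let $\alpha,\beta\in\OO_F$ be odd.
\begin{enumerate}
\item[(a)] We have $[\alpha\beta]=\mu_1[\alpha][\beta]\langle\alpha,\beta\rangle$ and $\langle\beta,\alpha\rangle=\mu_2\langle\alpha,\beta\rangle$, where the roots of unity $\mu_1,\mu_2$ depend only on $\alpha$ and $\beta$ modulo $32$.
\item[(b)] We have $[\upsilon^8\alpha]=[\alpha]$ for all $\upsilon\in\OO_F^\times$.
\item[(c)] If $\xi\in\ZZ[\sqrt2]$ and $[\xi\alpha]\neq0$, then $[\xi\alpha]=[\alpha]$.
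\end{enumerate}
\end{lemma}
\begin{proof}
Applying $\tau$ to a symbol gives $(\tau\beta/\alpha)_8=(\beta/\tau\alpha)_8^5$. Together with Lemma~\ref{recip}, this proves (a). Part (b) is clear. For (c), write
$$
[\xi\alpha]=[\alpha]\leg{\tau\xi}{\xi\alpha}_8\leg{\alpha}{\tau\xi}_8^5.
$$
Since $\tau\xi\in\OO_F$, the last two symbols are $1$ by Lemma~\ref{lower}(a).
\end{proof}

\subsection{From $\OO_M$ to $\ZZ[i]$}
The elements $\theta,\theta^{-1},1,\sqrt2$ form a $\ZZ$-basis of $\OO_F$. To an odd $\eta\in\OO_F$ we attach integers $a,b,c,d,u,v$ and a Gaussian integer $w$ by
\begin{gather*}
(\theta-1)\eta=a\theta+b\theta^{-1}+c+d\sqrt2,\qquad\Norm_{F/\QQ(\sqrt2)}\eta=u+v\sqrt2,\\
w=(a+bi)^2-(1+i)c^2.
\end{gather*}
Taking relative norms gives $-\sqrt2(u+v\sqrt2)=(c+d\sqrt2)^2-(a\theta+b\theta^{-1})^2$, that is,
\begin{equation}\label{uv}
u=a^2+b^2-2cd,\qquad2v=a^2+2ab-b^2-c^2-2d^2.
\end{equation}
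As $u$ is odd, so are $a+b$ and $c$. From \eqref{uv} we also get
\begin{equation}\label{normw}
w\bar w=(a^2+b^2)^2-2c^2(a^2+2ab-b^2)+2c^4=u^2+4cdu-4c^2v.
\end{equation}

Call $\eta$ \emph{admissible} if $u\equiv1\bmod16$ and $v$ is odd. In that case $\Norm\eta\equiv-1\bmod16$. Moreover \eqref{uv} shows that $d$ is even and $2v\equiv-2b^2\bmod8$, so
\begin{equation}\label{vmod4}
v\equiv-1\bmod4.
\end{equation}
Call $\eta$ \emph{regular} if it is admissible, $u>0$ and $\gcd(u,cv)=1$. For regular $\eta$, put
$$
\Psi(\eta)=(-1)^{(u-1)/16}\leg wu_4\leg cu.
$$
By \eqref{normw} and Lemma~\ref{lower}(c), we have $\Psi(\eta)\neq0$ and
\begin{equation}\label{square}
\leg wn_4^2=\leg{-v}n\qquad\text{for every positive divisor $n$ of $u$.}
\end{equation}

\begin{lemma}\label{lemG}
There is a function $G:\OO_F/32\OO_F\to\mathbb C$ with $|G|\leq1$, supported on the admissible classes, such that $\Psi(\eta)=G(\eta)[\eta]$ for all regular $\eta$.
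\end{lemma}
\begin{proof}
Let $\eta$ be regular. Write $\sim$ for equality up to a root of unity that depends only on $\eta\bmod32$. It suffices to show that $[\eta]\sim\Psi(\eta)$.

Put $\nu=(\theta-1)\eta$ and $\lambda=a-bi+c\varrho\in\OO_L$. Then $\lambda$ is odd, $\Norm_{L/\QQ(i)}\lambda=\bar w$, and $\lambda\bmod32$ is determined by $\eta\bmod32$. Since $\theta^{-1}=-i\theta'$, we have
$$
\nu+\tau\nu=2c+(a-bi)(\theta+\theta'),\qquad\nu-\tau\nu=2d\sqrt2+(a+bi)(\theta-\theta').
$$
By \eqref{rho} and \eqref{uv}, these identities give
$$
\varrho(\nu+\tau\nu)=2\lambda,\qquad c(\nu-\tau\nu)=\sqrt2\bigl((a+bi)\lambda-u\bigr).
$$
Therefore
$$
\varrho(\theta'-1)\,\tau\eta\equiv2\lambda\bmod\eta,\qquad\sqrt2(\theta-1)\,c\,\eta\equiv-u\bmod\lambda.
$$
By \eqref{normw}, $\lambda$ is coprime to $u$. The second congruence shows that it is also coprime to $c\eta$. The constants $\varrho,\theta-1,\theta'-1,\sqrt2,-1$ have no odd prime factors. So Lemmas~\ref{recip} and \ref{lower}(b) give
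$$
[\eta]\sim\leg\lambda\eta_8\sim\leg\eta\lambda_8\sim\leg u\lambda_8\leg c\lambda_8^{-1}=\leg u{\bar w}_4^{-1}\leg c{\bar w}_4\sim\leg wu_4\leg{\bar w}c_4.
$$
Finally, $\bar w\equiv(a-bi)^2$ and $a^2+b^2\equiv u$ modulo $c$. Lemma~\ref{lower}(c) and quadratic reciprocity give $(\bar w/c)_4=(u/|c|)=(c/u)$.
\end{proof}

\subsection{A square root of the class of $\ft$}
In this subsection, $\eta$ is admissible and $|\Norm\eta|=p$ is prime. Then
$$
p^*=2v^2-u^2\equiv1\bmod16.
$$
We have $8\mid h_p$. For $p\equiv3\bmod4$ this is \eqref{8imag}. For $p\equiv1\bmod4$, the ideal $\eta\OO_F$ has degree one, so $p$ splits completely in $M(\zeta_{16})$. This field equals $\QQ(\zeta_{16},\sqrt[4]2)$ because $\theta\sqrt[4]2=\sqrt{2+\sqrt2}$, and \eqref{8real} applies.

Identify $C$ with the group of proper classes of primitive binary quadratic forms of discriminant $8p^*$, taken positive definite if $p^*<0$. Let
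$$
f=f_\eta=(u,4v,2u)=ux^2+4vxy+2uy^2.
$$
Note that
\begin{equation}\label{pos}
u-v\sqrt2=|\tau\eta|^2>0,
\end{equation}
so $f$ is indeed positive definite when $p^*<0$. Dirichlet composition gives $f\circ f=(u^2,4v,2)$, which represents $2$. Hence
\begin{equation}\label{fsq}
\cl(f)^2=\cl(\ft).
\end{equation}
For $\xi=x+y\sqrt2\in\ZZ[\sqrt2]$, write $U+V\sqrt2=\xi^2(u+v\sqrt2)$. Then $U,V$ are the invariants $u,v$ of $\xi\eta$, and $U=f(x,y)$.

Fix an even Dirichlet character $\psi$ modulo $16$ of order $4$. The next lemma is a variant of the Artin symbol computation in \cite[Section 2]{Mil16}.

\begin{lemma}\label{lemChi}
Suppose that $\xi\eta$ is regular. There are a character $\chi$ of $C$ with kernel $C^4$, and ideals $\fa_n$ of $K$ indexed by the positive divisors $n$ of $U$, such that
$$
\chi(\fa_n)=\psi(n)\leg{-V}n,\qquad\cl(\fa_U)=\cl(f)^{\pm1},
$$
and such that $\fa_U=\fa_m^2$ if $U=m^2$ with $m>0$.
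\end{lemma}
\begin{proof}
Put $z=x^2-2y^2$, so that $U^2-2V^2=-z^2p^*$. The element $\alpha=z\sqrt{2p^*}-2V$ has norm $2U^2$ and trace $-4V$, and $\gcd(U,2V)=1$. So no odd prime ideal divides both $\alpha$ and its conjugate. Hence every prime $q\mid U$ splits in $K$, and for a suitable prime $\fq$ above each such $q$ we have
$$
(z\sqrt{2p^*}+2V)=\ft\prod_{q\mid U}\fq^{2\,\mathrm{ord}_q(U)}.
$$
Put $\fa_n=(n,z\sqrt{2p^*}+2V)=\prod\fq^{\mathrm{ord}_q(n)}$.

Let $\chi$ be the product of $\psi\circ\Norm$ and the quadratic Hecke character of $K(\sqrt\alpha)/K$. It is unramified at odd primes, because $\alpha$ has even valuation there. To study it at $\ft$, choose $z'\equiv1\bmod4$ in $\ZZ_2$ with $z'^2=z^2p^*$, and identify $K_\ft$ with $\QQ_2(\sqrt2)$ by $z\sqrt{2p^*}=z'\sqrt2$. The character $\psi$ cuts out $\QQ(\sqrt{2+\sqrt2})$. So the component of $\psi\circ\Norm$ at $\ft$ is the quadratic character attached to $2+\sqrt2$. By \eqref{vmod4}, applied to $\xi\eta$,
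$$
\frac\alpha{2+\sqrt2}=\frac{z'-V\sqrt2}{1+\sqrt2}\equiv1\bmod4.
$$
Thus $\chi$ is unramified at $\ft$ too, and it is a character of $C$. Its square cuts out $K(\sqrt2)\neq K$, so it has order $4$. Since the $2$-part of $C$ is cyclic, its kernel is $C^4$. The formula for $\chi(\fa_n)$ follows from $\alpha\equiv-4V\bmod\fa_n$.

It remains to find the class of $\fa_U$. The matrix $\left(\begin{smallmatrix}x&2y\\y&x\end{smallmatrix}\right)$ transforms $f$ into $(U,4V,2U)$. As $\gcd(U,V)=1$, we have $\gcd(x,y)=1$, so this matrix equals $g\left(\begin{smallmatrix}1&*\\0&z\end{smallmatrix}\right)$ with $g\in\mathrm{SL}_2(\ZZ)$. If $g$ transforms $f$ into $(U,2B,*)$, then $2V\equiv zB\bmod U$. The ideal $(U,B+\sqrt{2p^*})$ has norm $U$ and class $\cl(f)^{\pm1}$, and it contains $\fa_U$. So it equals $\fa_U$.
\end{proof}

\begin{lemma}\label{lemXi}
There is $\xi\equiv1\bmod32$ in $\ZZ[\sqrt2]$ such that $\xi\eta$ is regular. If $\cl(f)\in C^4$, we can also arrange that $U$ is a perfect square.
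\end{lemma}
\begin{proof}
The invariants $U$, $V$ and $c$ of $\xi\eta$ are non-zero forms in $(x,y)$ of degrees $2$, $2$ and $1$. The form $U=f$ is irreducible over $\QQ$, and it is not proportional to $V=(v,2u,2v)$. So the resultant of $U$ and $cV$ is non-zero. It therefore suffices to find coprime $(x,y)\equiv(1,0)\bmod32$ such that $f(x,y)$ is an arbitrarily large prime, or, for the second claim, the square of such a prime.

Choose an odd ideal $\fa$ in the class of $f$, with a $\ZZ$-basis $\alpha_1,\alpha_2$ such that
$$
f(x,y)=\Norm(x\alpha_1+y\alpha_2)/\Norm\fa.
$$
Then $\alpha_1$ is odd. Every narrow ray class modulo $32$ contains infinitely many split primes. Hence, given an odd ideal $\fb$ and a unit $\beta_0$ of $K_\ft$, there is a totally positive $\beta\in\fb$ with $\beta\equiv\beta_0\bmod32$ such that $\beta\fb^{-1}$ is a split prime of arbitrarily large norm. For the first claim, take $\fb=\fa$ and $\beta_0=\alpha_1$, and write $\beta=x\alpha_1+y\alpha_2$.

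For the second claim, take $\fa=\fc^4$ with $\fc$ an odd ideal. Then $\Norm\alpha_1=u(\Norm\fc)^4\equiv1\bmod16$. The group of units of $K_\ft\cong\QQ_2(\sqrt2)$ modulo squares has order $8$. The norm modulo $16$ maps it onto $\{\pm1,\pm9\}$, as the units $\ve$ and $5$ show. The kernel thus has order $2$, and it is generated by $-1$. After changing the sign of the basis if necessary, we have $\alpha_1=\beta_0^2$ in $K_\ft$. Now take $\fb=\fc^2$ and write $\beta^2=x\alpha_1+y\alpha_2$. Then $(x,y)\equiv(1,0)\bmod32$ and $f(x,y)=\Norm(\beta\fb^{-1})^2$. Also $\gcd(x,y)=1$, since no rational prime divides $(\beta\fb^{-1})^2$.
\end{proof}

Define $\phi:C\to\{0,\pm1\}$ to be $1$ on $C^8$, $-1$ on $C^4\setminus C^8$, and $0$ elsewhere.

\begin{prop}\label{criterion}
If $\eta$ is admissible and $|\Norm\eta|$ is prime, then
$$
\re\bigl(G(\eta)[\eta]\bigr)=\phi(\cl(f_\eta)).
$$
\end{prop}
\begin{proof}
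Take $\xi$ as in Lemma~\ref{lemXi}. Lemma~\ref{lemG} shows that $[\xi\eta]\neq0$, and then Lemma~\ref{spin}(c) gives
$$
G(\eta)[\eta]=G(\xi\eta)[\xi\eta]=\Psi(\xi\eta).
$$
By \eqref{square} and Lemma~\ref{lemChi}, we have $\Psi(\xi\eta)^2=(-V/U)=\chi(\fa_U)$. If $\cl(f)\notin C^4$, this equals $-1$, and both sides of the claimed identity vanish.

If $\cl(f)\in C^4$, we may assume that $U=m^2$ with $m>0$. Then $m\equiv\pm1\bmod8$, so $(-1)^{(m^2-1)/16}=\psi(m)$. Using \eqref{square} again, we find
$$
\Psi(\xi\eta)=\psi(m)\leg{-V}m=\chi(\fa_m)\in\{\pm1\}.
$$
This equals $1$ if and only if $\cl(\fa_m)\in C^4$. Since $8\mid h_p$, the $2$-torsion of $C$ lies in $C^4$. So the last condition is equivalent to $\cl(\fa_m)^2\in C^8$, that is, to $\cl(f)\in C^8$.
\end{proof}

\subsection{The formula for $e_p$}
\begin{lemma}\label{lemGen}
A prime ideal $\eta\OO_F$ of norm $p$ has an admissible generator if and only if $p\equiv\pm1\bmod16$. In that case, exactly one of $\eta,\theta\eta,\dots,\theta^7\eta$ is admissible.
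\end{lemma}
\begin{proof}
We have seen that the congruence is necessary. Suppose that it holds. Since $\Norm\theta=-1$, we have $\Norm(\theta^j\eta)=-p^*$ for exactly one parity of $j$. For these four values of $j$, the integer $v$ is odd and $u\equiv\pm1\bmod8$. Multiplication by $\theta^2$ replaces $u$ by $3u+4v\equiv-u\bmod8$. Multiplication by $\theta^4$ replaces $u$ by $17u+24v\equiv u+8\bmod16$. So $u$ takes each of the values $1,7,9,15$ modulo $16$ once.
\end{proof}

\begin{prop}\label{formula}
For each prime ideal of $\OO_F$ of norm $p$ that has an admissible generator, choose one such generator $\eta$. Then
$$
\sum_\eta\re\bigl(G(\eta)[\eta]\bigr)=\begin{cases}4e_p&\text{if }p\equiv1\bmod4,\\2e_p&\text{if }p\equiv3\bmod4.\end{cases}
$$
\end{prop}
\begin{proof}
If $8\nmid h_p$, the sum is empty and $e_p=0$. Suppose that $8\mid h_p$, so that $p\equiv\pm1\bmod16$. If $p\equiv1\bmod4$, then $p$ splits completely in $F$ by \eqref{8real}, and there are four terms. If $p\equiv3\bmod4$, then $\ve$ is a square modulo exactly one of the two primes of $\ZZ[\sqrt2]$ above $p$, because $\ve$ has norm $-1$. In this case there are two terms. We evaluate the terms by Proposition~\ref{criterion} and \eqref{fsq}.

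If $16\mid h_p$, then the $4$-torsion of $C$ lies in $C^4$ and the $2$-torsion lies in $C^8$. So $\cl(f_\eta)\in C^4$, and $\cl(f_\eta)\in C^8$ if and only if $\cl(\ft)\in C^{16}$. Every term equals $e_p$.

If $16\nmid h_p$ and $\cl(\ft)\neq1$, then $\cl(f_\eta)$ has order $4$ and does not lie in $C^4$. Every term is $0$.

Finally, suppose that $16\nmid h_p$ and $\cl(\ft)=1$. Then $p\equiv1\bmod4$ and $E_p=2$, so the class $J$ of the forms representing $-1$ has order $2$. The element $u+v\sqrt2$ has norm $-p$ and satisfies \eqref{pos}. It is therefore determined up to powers of $\ve^2$ by the ideal that it generates, and this ideal determines $\cl(f_\eta)$ up to inversion. If $u+v\sqrt2$ belongs to one prime of $\ZZ[\sqrt2]$ above $p$, then $-u+v\sqrt2$ belongs to the other, and
$$
(-u,4v,-2u)=(-1,4v,-2u^2)\circ(u,4v,2u).
$$
The sum is thus $2\phi(\cl(f))+2\phi(J\cl(f))$. By \eqref{fsq} we have $\cl(f)\in\{1,J\}$. Since $\phi(1)=1$ and $\phi(J)=-1$, the sum is $0$.
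\end{proof}

\subsection{A comment on the formula for $e_p$}\label{comment}
For regular $\eta$ the criterion is explicit. For instance, if $\Norm\eta=p\equiv-1\bmod16$, then
$$
32\mid h(-2p)\iff\leg{(a+bi)^2-(1+i)c^2}{u}_4\leg cu=(-1)^{(u-1)/16}.
$$
For $p=127$ we may take $(a,b,c,d)=(4,-1,5,0)$. Then $u=17$ and $\Psi(\eta)=-1$, in agreement with $h(-254)=16$. For $p=223$ we may take $(6,-5,3,2)$. Then $u=49$ and $\Psi(\eta)=1$, in agreement with $h(-446)=32$.

In the real case, one can define two more signs like $e_p$ by replacing $\ft$ with $(\sqrt{2p})$ or with the prime above $p$. Cancellation in their sums would give the interval $[\frac{85}{256},\frac{43}{128}]$ for all three values of $E$. Our argument uses the fact that the quartic character and the square root of $\cl(\ft)$ come from the same element $u+v\sqrt2$. Square roots of the other two classes come instead from $\ZZ[i]$ and $\ZZ[\sqrt{-2}]$, and we have no spin formula for the corresponding signs.

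\section{Construction of the spin sequence}
Fix $\sigma\in\{\pm1\}$. Let $\mathcal V$ be the group of eighth powers of the units of $\OO_F$ that are $1$ modulo $32$. It is torsion-free and has finite index in $\OO_F^\times$. By Lemma~\ref{spin}(b), multiplication by $\mathcal V$ preserves $G(\eta)[\eta]$, and it also preserves $\Norm\eta$. For a non-zero ideal $\fn$ of $\OO_F$, we may therefore define
$$
s_\fn=\frac1{[\OO_F^\times:\mathcal V]}\sum_{\substack{\eta\bmod\mathcal V\\ \eta\OO_F=\fn,\ \sigma\Norm\eta<0}}G(\eta)[\eta].
$$
Then $|s_\fn|\leq1$. An admissible generator of an ideal of norm $p$ has norm $-p^*$, so it meets the sign condition exactly when $p\equiv\sigma\bmod4$. By Lemma~\ref{lemGen}, if such an ideal has admissible generators, they make up one eighth of its generators modulo $\mathcal V$. Proposition~\ref{formula} now gives
\begin{equation}\label{agree}
\sum_{\Norm\fp=p}\re s_\fp=\begin{cases}\frac{3+\sigma}8\,e_p&\text{if }p\equiv\sigma\bmod4,\\0&\text{otherwise.}\end{cases}
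\end{equation}
We prove the following two estimates in Sections~\ref{secI} and~\ref{secII}. From now on, implied constants may depend on an arbitrary $\epsilon>0$.

\begin{prop}\label{typeI}
Uniformly in non-zero ideals $\fd$ of $\OO_F$, we have
$$
\sum_{\substack{\Norm\fn\leq X\\ \fd\mid\fn}}s_\fn\ll X^{1-\frac1{40000}+\epsilon}.
$$
\end{prop}

\begin{prop}\label{typeII}
Uniformly in complex numbers $x_\fm,y_\fn$ of absolute value at most $1$, we have
$$
\sum_{\Norm\fm\leq A}\sum_{\Norm\fn\leq B}x_\fm y_\fn s_{\fm\fn}\ll(A+B)^{\frac1{24}}(AB)^{\frac{23}{24}+\epsilon}.
$$
\end{prop}

\begin{proof}[Proof of Proposition~\ref{PropMain}]
We use \cite[Proposition 5.2]{FIMR}. It states that if a sequence bounded by $1$ satisfies estimates of these two kinds, with right-hand sides $X^{1-\vartheta_1+\epsilon}$ and $(A+B)^{\vartheta_2}(AB)^{1-\vartheta_2+\epsilon}$, then
$$
\sum_{\Norm\fn\leq X}s_\fn\Lambda(\fn)\ll X^{1-\frac{\vartheta_1\vartheta_2}{2+\vartheta_2}+\epsilon}.
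$$
Here $\Lambda$ is the von Mangoldt function of $F$. In our case the saving is $1/1960000$. The ideals whose norm is not prime contribute $O(X^{1/2+\epsilon})$. We take real parts, apply \eqref{agree}, and remove the logarithm by partial summation.
\end{proof}

Both estimates use a fundamental domain. Identify $\OO_F$ with $\ZZ^4\subset\RR^4=F\otimes\RR$, with Euclidean norm $\|\cdot\|$. Let $\eta_1,\eta_2,\eta_3$ be the images of $\eta$ at the three infinite places. On the set $\Norm\eta\neq0$, the map
$$
\eta\mapsto\bigl(\log|\eta_j|-\tfrac14\log|\Norm\eta|\bigr)_{j}
$$
takes values in a plane, and it embeds $\mathcal V$ as a lattice in that plane. Let $\mathcal D$ be the preimage of a half-open fundamental parallelogram. It is a fundamental domain for $\mathcal V$, and $|\eta_j|\asymp\|\eta\|\asymp|\Norm\eta|^{1/4}$ on $\mathcal D$. Put
$$
\mathcal R=\{\eta\in\mathcal D:0<-\sigma\Norm\eta\leq X\}.
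$$
Every line meets $\mathcal R$ in $O(1)$ intervals. Indeed, along a line each $|\eta_j|^2$ is a polynomial of degree at most $2$. Away from the zeros of these polynomials, the sign of the norm is locally constant. The remaining conditions are inequalities for linear combinations of the $\log|\eta_j|$, whose derivatives are rational functions of bounded degree.

\section{Proof of Proposition~\ref{typeI}}\label{secI}
We may assume that $X$ is large. Put
$$
T=X^{1/4},\qquad Z=T^{1/50},\qquad D=32\Norm\fd.
$$
If $D>Z$, the trivial bound $O(X/\Norm\fd)$ suffices. So let $D\leq Z$. Let $g(\eta)$ be $G(\eta)$ if $\eta\in\fd$ and $0$ otherwise. This function is periodic modulo $D$, and we must show that
\begin{equation}\label{goal}
S:=\sum_{\eta\in\OO_F\cap\mathcal R}g(\eta)[\eta]\ll T^{4+\epsilon}Z^{-1/200}.
\end{equation}
The cancellation will come from the following result \cite[Theorem 1.1]{Shao}.

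\begin{lemma}[Shao]\label{shao}
Let $r\geq1$ be an integer, and let $\chi$ be a primitive Dirichlet character to a cube-free modulus $q$. Let $H$ be an integer with $q^{1/(2r)}\leq H\leq q$, and let $0\leq N_1<\dots<N_I<q$ be integers with $N_{j+1}-N_j\geq H$. Then
$$
\sum_{j=1}^I\max_{h\leq H}\Bigl|\sum_{N_j<n\leq N_j+h}\chi(n)\Bigr|^{2r}\ll_{r,\epsilon}q^{\frac12+\frac1{2r}+\epsilon}H^{2r-2}.
$$
\end{lemma}

\subsection{Covering by planes}
Let $\mathcal K$ be the set of rational primes in $(Z^7,2Z^7]$. For each prime ideal of $\OO_F$ of degree one with norm in $(Z^{16},2Z^{16}]$, choose a generator $\omega\in\mathcal D$. These generators are pairwise non-proportional primitive vectors with $\|\omega\|\asymp Z^4$.

Discard every $\omega$ that is proportional modulo some $k\in\mathcal K$ to another chosen generator $\omega'$. For such a pair, $k^{-1}\omega\wedge\omega'$ is a non-zero vector of length $O(Z)$ in $\bigwedge^2\ZZ^4\cong\ZZ^6$. So $\omega$ lies on one of $O(Z^6)$ planes, each containing $O(Z^8)$ integer points of length $O(Z^4)$. Only $O(Z^{14})$ generators are discarded, and the set $\Omega$ of those remaining has $|\Omega|\asymp Z^{16}/\log Z$.

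For $k\in\mathcal K$, let $\nu_k(\eta)=1$ if $\eta\equiv x\omega\bmod k$ for some $\omega\in\Omega$ and some integer $x$ with $k\nmid x$, and let $\nu_k(\eta)=0$ otherwise. By construction, $\omega$ is unique when it exists. The mean of $\nu_k$ is $\rho_k=|\Omega|(k-1)k^{-4}$, so
$$
\rho:=\sum_{k\in\mathcal K}\rho_k\asymp\frac{Z^2}{(\log Z)^2}.
$$
We now use Tur\'an's variance argument. For $k\neq k'$, the function $(\nu_k-\rho_k)(\nu_{k'}-\rho_{k'})$ is bounded by $1$, has period $kk'$, and has mean zero. Its sum over a cube of side $\asymp T$ containing $\mathcal R$ is therefore $O(T^3Z^{14})$. Summing over this cube, we get
$$
\sum_\eta\Bigl(\sum_{k\in\mathcal K}\nu_k(\eta)-\rho\Bigr)^2\ll T^4\rho+T^3Z^{28}\ll T^4\rho.
$$
By the Cauchy--Schwarz inequality,
$$
S=\frac1\rho\sum_{k\in\mathcal K}\sum_{\eta\in\OO_F\cap\mathcal R}\nu_k(\eta)g(\eta)[\eta]+O(T^4\rho^{-1/2}).
$$

For each $\omega\in\Omega$, fix a decomposition $\OO_F=\ZZ\omega\oplus\Gamma_\omega$. The elements with $\nu_k(\eta)=1$ are uniquely of the form $x\omega+k\beta$ with $\omega\in\Omega$, $k\nmid x$ and $\beta\in\Gamma_\omega$. If such an element lies in $\mathcal R$, then $\beta$ is within distance $R$ of $\RR\omega$, for a suitable
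$$
R\asymp TZ^{-7}=Z^{43}.
$$
Let $\mathcal B_\omega$ be the set of $\beta\in\Gamma_\omega$ within this distance. Then
\begin{equation}\label{cover}
S=\frac1\rho\sum_{\omega\in\Omega}\sum_{\beta\in\mathcal B_\omega}S(\omega,\beta)+O(T^{4+\epsilon}Z^{-1}),
\end{equation}
where
$$
S(\omega,\beta)=\sum_{k\in\mathcal K}\ \sum_{\substack{x\in\ZZ,\ k\nmid x\\ x\omega+k\beta\in\mathcal R}}g(x\omega+k\beta)[x\omega+k\beta].
$$
Trivially $S(\omega,\beta)\ll Z^7\cdot TZ^{-4}=TZ^3$.

Each $\beta\in\mathcal B_\omega$ has $\gg RZ^{-4}$ translates by $\ZZ\omega$ in the ball of radius $2R$ about the origin. Consequently:
\begin{enumerate}
\item[$(*)$] A $\ZZ\omega$-invariant subset of $\OO_F$ with $O(\kappa R^4)$ points in this ball has $O(\kappa Z^4R^3)$ points in $\mathcal B_\omega$.
\end{enumerate}
In particular, $|\mathcal B_\omega|\ll Z^4R^3$.

\subsection{The modulus attached to a plane}
Fix $\omega\in\Omega$, let $\ell$ be the prime $|\Norm\omega|$, and put
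$$
\Delta=\Delta(\beta)=\sqrt2\,(\omega\,\tau\beta-\beta\,\tau\omega).
$$
This element is fixed by $\tau$, so it lies in $\OO_L$. Since $F\cap L=\QQ$, the linear map $\Delta:\OO_F\to\OO_L$ has kernel $\ZZ\omega$. We fix a Euclidean norm on $L\otimes\RR$. Then $\|\Delta(\beta)\|\ll Z^4R$ for $\beta\in\mathcal B_\omega$. Write $\Norm\Delta=\Norm_{L/\QQ}\Delta$, and call $\beta$ \emph{good} if
\begin{enumerate}
\item[(i)] $\Norm\Delta>T^3$,
\item[(ii)] $\ell\nmid\Norm\Delta$, and
\item[(iii)] the largest squarefull divisor of $\Norm\Delta$ is at most $Z^2$.
\end{enumerate}

\begin{lemma}\label{bad}
The number of $\beta\in\mathcal B_\omega$ that are not good is $O(Z^4R^3\cdot Z^{-1/2+\epsilon})$.
\end{lemma}
\begin{proof}
If (i) fails, some conjugate of $\Delta$ has absolute value at most $T^{3/4}$. Each conjugate is a linear combination of two distinct embeddings of $\beta$, with coefficients $\gg1$. So $(*)$ applies with $\kappa=T^{3/4}/R\ll Z^{-5}$.

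For (ii), note that $\omega$ and $\tau\omega$ are coprime, because they divide the two distinct primes of $\ZZ[\sqrt2]$ above $\ell$. We have
$$
\Delta(1)=\sqrt2(\omega-\tau\omega),\qquad\Delta(\theta)-\theta\Delta(1)=-2\varrho\omega.
$$
So no prime $\mathfrak l\mid\ell$ of $L$ divides all values of $\Delta$. The condition $\mathfrak l\mid\Delta(\beta)$ thus defines a proper subgroup of $\OO_F$ containing $\ell\OO_F$. As $\ell\leq R$, we may apply $(*)$ with $\kappa=1/\ell\leq Z^{-16}$.

Now suppose that (i) and (ii) hold and (iii) fails. Then $\Delta$ is a non-zero element of an ideal $\fg$ of $\OO_L$ whose norm $n>Z^2$ is squarefull and coprime to $\ell$. As in \cite{FIMR}, we use the fact that non-zero elements of $\fg$ have length $\gg n^{1/4}$. There are $O(n^\epsilon)$ ideals of norm $n$, and $O(Y^{1/2})$ squarefull integers up to $Y$. Hence
\begin{equation}\label{sqfull}
\sum_{\substack{\Norm\fg>Y\\ \Norm\fg\text{ squarefull}}}(\Norm\fg)^{-3/4}\ll Y^{-1/4+\epsilon}.
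\end{equation}

First let $n\leq R$. Multiplication by $\omega$ permutes $\OO_F/n\OO_F$, and
$$
\Delta(\omega\beta)=\omega\,\tau\omega\cdot\sqrt2(\tau\beta-\beta).
$$
So the index of $\{\beta:\Delta(\beta)\in\fg\}$ in $\OO_F$ equals $[\Gamma:\Gamma\cap\fg]$, where $\Gamma=\{\sqrt2(\tau\beta-\beta):\beta\in\OO_F\}$ is a fixed lattice of rank $3$. By Minkowski's theorem, this index is $\gg n^{3/4}$. The subgroup contains $n\OO_F$, so $(*)$ applies with $\kappa=n^{-3/4}$. By \eqref{sqfull}, these ideals contribute $O(Z^4R^3\cdot Z^{-1/2+\epsilon})$.

Next let $n>R$. The map $\Delta$ is injective on $\mathcal B_\omega$, and its values lie in a three-dimensional ball of radius $O(Z^4R)$. This ball contains $O(Z^{12}R^3n^{-3/4})$ non-zero elements of $\fg$. By \eqref{sqfull}, these ideals contribute $O(Z^4R^3\cdot Z^{8-43/4+\epsilon})$, which is smaller.
\end{proof}

\subsection{Cancellation on a good plane}
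\begin{lemma}\label{good}
If $\beta\in\mathcal B_\omega$ is good, then $S(\omega,\beta)\ll T^{1+\epsilon}Z^{3-1/200}$.
\end{lemma}
\begin{proof}
Let $m$ be $D$ times the largest squarefull divisor of $\Norm\Delta$, so that $m\leq Z^3$. Let $q$ be the largest divisor of $\Norm\Delta$ coprime to $m$. Then $q$ is odd and squarefree, $\Norm\Delta/q$ divides $m$, and
\begin{equation}\label{qsize}
T^3Z^{-3}\leq q\ll(Z^4R)^4\ll T^4Z^{-12}.
\end{equation}
We have $\Delta\OO_L=\fq\fg$, where $\Norm\fq=q$ and $\fg\mid m$.

Let $\eta=x\omega+k\beta$ be odd, with $k\in\mathcal K$ and $k\nmid x$. Then $\eta$ is coprime to $k$. It is also coprime to $\omega$, since otherwise $\omega$ would divide $\beta$ and hence $\Delta$, contrary to (ii). As $\sqrt2\,\omega\,\tau\eta\equiv k\Delta\bmod\eta$, Lemma~\ref{lower}(a) gives $[\eta]=(\Delta/\eta)_8$. By Lemma~\ref{recip},
$$
g(\eta)[\eta]=g_1(\eta)\leg\eta{\fq\OO_M}_8,
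$$
where $|g_1|\leq1$ and $g_1$ is periodic modulo $m$. We take $g_1=0$ on elements that are not odd.

Since $\OO_L/\fq=\ZZ/q\ZZ$ and $\ell\nmid q$, there is an integer $z$ with
$$
2z\,\omega\,\tau\omega\equiv\omega\,\tau\beta+\beta\,\tau\omega\bmod\fq.
$$
Modulo $\fq\OO_M$ the right-hand side is $2\beta\,\tau\omega$, so $\beta\equiv z\omega\bmod\fq\OO_M$. Therefore
$$
\leg\eta{\fq\OO_M}_8=\leg\omega{\fq\OO_M}_8\chi(x+kz),\qquad\text{where }\chi(n)=\leg n{\fq\OO_M}_8.
$$
By Lemma~\ref{lower}(b), $\chi$ has order $4$ at each prime dividing $q$. It is thus a primitive Dirichlet character modulo $q$. Restoring the terms with $k\mid x$, we obtain
$$
|S(\omega,\beta)|\leq\sum_{k\in\mathcal K}\ \sum_{x_0\bmod m}\Bigl|\sum_{\substack{x\equiv x_0\bmod m\\ x\omega+k\beta\in\mathcal R}}\chi(x+kz)\Bigr|+O(TZ^{-4}).
$$

Each inner sum splits into $O(1)$ sums over progressions $x=x_1+my$ with $1\leq y\leq h$. Here $\|x_1\omega+k\beta\|\ll T$, and $h\leq H$ for a fixed integer $H\asymp TZ^{-4}/m$. For each pair $(k,x_0)$, keep the progression whose sum is largest in absolute value. That sum equals
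$$
\chi(m)\sum_{N<n\leq N+h}\chi(n),\qquad\text{where }0\leq N<q,\quad mN\equiv x_1+kz\bmod q.
$$

We claim that the integers $N$ belonging to distinct pairs $(k,x_0)$ differ by at least $H$. Suppose that $N-N'=y$ with $|y|<H$. Then
$$
\gamma=(x_1-x_1'-my)\omega+(k-k')\beta
$$
lies in $\fq\OO_M$ and has length $O(T)$. Since $\gamma$ is real, it also lies in the complex conjugate of $\fq\OO_M$. These two ideals are coprime, because they divide conjugate ideals of $\ZZ[i]$ of odd squarefree norm $q$. Hence $q^4$ divides $\Norm_{M/\QQ}\gamma$, and $q^2$ divides $\Norm_{F/\QQ}\gamma\ll T^4$. By \eqref{qsize}, this forces $\gamma=0$. As $\Delta\neq0$, the vectors $\omega$ and $\beta$ are independent. So $k=k'$ and $x_1\equiv x_1'\bmod m$, which proves the claim.

There are $O(I_0)$ pairs $(k,x_0)$, where $I_0=mZ^7$. We have $q^{1/200}\ll Z$ and $Z^{43}\ll H\ll T$, so Lemma~\ref{shao} applies with $r=100$. By H\"older's inequality,
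$$
S(\omega,\beta)\ll I_0H\left(\frac{q^{\frac12+\frac1{200}+\epsilon}}{I_0H^2}\right)^{1/200}+TZ^{-4}.
$$
Finally, $I_0H\asymp TZ^3$, $I_0H^2\gg T^2Z^{-4}$ and $q^{\frac12+\frac1{200}}\ll T^2Z^{-5}$. The lemma follows.
\end{proof}

We insert Lemmas~\ref{bad} and \ref{good} into \eqref{cover}, using the trivial bound when $\beta$ is not good. Since
$$
\rho^{-1}|\Omega|\cdot Z^4R^3\cdot TZ^3\ll T^4\log Z,
$$
we obtain \eqref{goal}. This proves Proposition~\ref{typeI}.\qed

\section{Proof of Proposition~\ref{typeII}}\label{secII}
This is the standard double oscillation argument of \cite{FI, FIMR, KM1}, which we give for our symbol. Choose a generator in $\mathcal D$ for each odd ideal. If $\alpha$ and $\beta$ generate $\fm$ and $\fn$, then the generators of $\fm\fn$ modulo $\mathcal V$ are the elements $\upsilon\alpha\beta$, with $\upsilon$ in a fixed finite set of units. Fix $\upsilon$ and absorb it into $\alpha$. Also fix the classes of $\alpha$ and $\beta$ modulo $32$ and the signs of their norms. By Lemma~\ref{spin}(a), it suffices to bound
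$$
\Sigma=\sum_\alpha\sum_\beta x_\alpha y_\beta\langle\alpha,\beta\rangle,\qquad|x_\alpha|,|y_\beta|\leq1.
$$
Here $\alpha$ runs over generators of distinct odd ideals of norm at most $A$, with $\|\alpha\|\ll A^{1/4}$, and similarly for $\beta$ and $B$. By the symmetry in Lemma~\ref{spin}(a), we may assume that $A\geq B$.

Let $\fp$ be a prime of $F$ of odd prime norm. Then $\OO_M/\fp\OO_M$ is generated by $i$ over the prime field $\OO_F/\fp$. Since $\tau\theta=i/\theta$, the map $\gamma\mapsto\tau\gamma$ sends $\OO_F$ onto $\OO_M/\fp\OO_M$. Hence $\gamma\mapsto(\tau\gamma/\fp\OO_M)_8^6$ has mean zero on $\OO_F$. Now let $Q=|\Norm(\beta_1\beta_2)|$. The function
$$
\gamma\mapsto\langle\gamma,\beta_1\rangle\overline{\langle\gamma,\beta_2\rangle}
$$
is periodic modulo $Q$. By the Chinese remainder theorem, it has mean zero unless $Q$ is squarefull.

By H\"older's inequality and the multiplicativity of the symbol,
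$$
|\Sigma|^{12}\ll B^{11}\sum_\beta\Bigl|\sum_\alpha x_\alpha\langle\alpha,\beta\rangle\Bigr|^{12}=B^{11}\sum_\gamma x'_\gamma\sum_\beta y'_\beta\langle\gamma,\beta\rangle.
$$
Here $|y'_\beta|=1$, the variable $\gamma$ runs over a cube of side $\asymp A^3$, and $x'_\gamma\ll A^\epsilon$ by the divisor bound. The Cauchy--Schwarz inequality then gives
$$
|\Sigma|^{24}\ll B^{22}A^{12+\epsilon}\sum_{\beta_1,\beta_2}\Bigl|\sum_\gamma\langle\gamma,\beta_1\rangle\overline{\langle\gamma,\beta_2\rangle}\Bigr|.
$$
There are $O(B^{1+\epsilon})$ pairs for which $Q\leq B^2$ is squarefull, and each contributes $O(A^{12})$. Every other pair contributes $O(A^9Q)$, for a total of $O(A^9B^4)=O(A^{12}B)$. Thus $|\Sigma|^{24}\ll A^{24+\epsilon}B^{23}$, which proves Proposition~\ref{typeII}.\qed

\begin{thebibliography}{99}

\bibitem{FI}
J.~B. Friedlander and H.~Iwaniec.
\newblock The polynomial $X^2+Y^4$ captures its primes.
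\newblock {\em Ann. of Math. (2)}, 148(3):945--1040, 1998.

\bibitem{FIMR}
J.~B. Friedlander, H.~Iwaniec, B.~Mazur, and K.~Rubin.
\newblock The spin of prime ideals.
\newblock {\em Invent. Math.}, 193(3):697--749, 2013.

\bibitem{HB}
D.~R. Heath-Brown.
\newblock Burgess's bounds for character sums.
\newblock In {\em Number Theory and Related Fields}, Springer Proc. Math. Stat. 43, pages 199--213. Springer, 2013.

\bibitem{Koymans}
P.~Koymans.
\newblock The $16$-rank of $\QQ(\sqrt{-p})$.
\newblock {\em Algebra Number Theory}, 14(1):37--65, 2020.

\bibitem{KM1}
P.~Koymans and D.~Z. Milovic.
\newblock On the $16$-rank of class groups of $\QQ(\sqrt{-2p})$ for primes $p\equiv1\bmod4$.
\newblock {\em Int. Math. Res. Not.}, 2019(23):7406--7427, 2019.

\bibitem{KM2}
P.~Koymans and D.~Z. Milovic.
\newblock Spins of prime ideals and the negative Pell equation $x^2-2py^2=-1$.
\newblock {\em Compos. Math.}, 155(1):100--125, 2019.

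\bibitem{KP}
P.~Koymans and C.~Pagano.
\newblock On Stevenhagen's conjecture.
\newblock arXiv:2201.13424, 2022.

\bibitem{LW82}
P.~A. Leonard and K.~S. Williams.
\newblock On the divisibility of the class numbers of $Q(\sqrt{-p})$ and $Q(\sqrt{-2p})$ by $16$.
\newblock {\em Canad. Math. Bull.}, 25(2):200--206, 1982.

\bibitem{Mil16}
D.~Z. Milovic.
\newblock On the $16$-rank of class groups of $\QQ(\sqrt{-8p})$ for $p\equiv-1\bmod4$.
\newblock {\em Geom. Funct. Anal.}, 27(4):973--1016, 2017.

\bibitem{Mil}
D.~Z. Milovic.
\newblock On the equations $x^2-2py^2=-1,\pm2$.
\newblock arXiv:1812.02650, 2018.

\bibitem{Neu}
J.~Neukirch.
\newblock {\em Algebraic Number Theory}.
\newblock Springer, Berlin, 1999.

\bibitem{Redei}
L.~R\'edei.
\newblock Ein neues zahlentheoretisches Symbol mit Anwendungen auf die Theorie der quadratischen Zahlk\"orper.~I.
\newblock {\em J. Reine Angew. Math.}, 180:1--43, 1939.

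\bibitem{Scholz}
A.~Scholz.
\newblock \"Uber die L\"osbarkeit der Gleichung $t^2-Du^2=-4$.
\newblock {\em Math. Z.}, 39(1):95--111, 1935.

\bibitem{Shao}
X.~Shao.
\newblock Character sums over unions of intervals.
\newblock {\em Forum Math.}, 27(5):3017--3026, 2015. arXiv:1302.0348.

\bibitem{Smith}
A.~Smith.
\newblock $2^\infty$-Selmer groups, $2^\infty$-class groups, and Goldfeld's conjecture.
\newblock arXiv:1702.02325, 2017.

\bibitem{SteConj}
P.~Stevenhagen.
\newblock The number of real quadratic fields having units of negative norm.
\newblock {\em Experiment. Math.}, 2(2):121--136, 1993.

\end{thebibliography}

\end{document}
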